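\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newcommand{\half}{\tfrac12}

\title{A Short Proof of the Characterization of Communication-Proof Equilibria in Coordination Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Heller and Kuzmics characterized the communication-proof equilibria of coordination games with private values and cheap talk. We give a short, self-contained proof of their theorem. Its main idea is to look first at two players who have sent the same message. This shows that messages reveal ordinal preferences, after which a unanimity vote or a coin toss improves on any inefficient play. The proof needs two messages where the original needs four, and the theorem fails with fewer than two.
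\end{abstract}

\section{Introduction}

This note gives a simpler proof of the main theorem of \citet{HK}, henceforth HK. Two players want to take the same action, each knows privately how she values the two ways of doing so, and they can talk before acting. An equilibrium is communication-proof if a further round of talk never offers a Pareto improvement. HK show that a strong and a weak version of this requirement select the same strategies, and that three properties describe them: coordination, mutual-preference consistency, and binary communication.

The hard direction is that weak communication-proofness implies the three properties. To obtain coordination, HK distinguish three configurations of the players' cutoffs, and three ranges of types within each configuration. In each range they compare expected payoffs with those of a renegotiated equilibrium. One of these equilibria combines a vote with a lottery and uses four messages. A second renegotiation argument then gives mutual-preference consistency.

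Three observations replace this analysis.
\begin{enumerate}
\item If the two cutoffs lie on the same side of $\half$, a unanimity vote is weakly better for both players \emph{at every realized pair of types}. No expected payoff has to be computed.
\item Players who send the same message use the same cutoff, so the first observation applies to them. It follows that each message reveals which outcome its sender favors.
\item If the cutoffs lie on opposite sides of $\half$, the players are therefore known to disagree. A plain coin toss is then better for both.
\end{enumerate}
The argument delivers coordination and mutual-preference consistency together, and it does not use the four-message equilibrium. As a result it proves slightly more. HK assume at least four messages, and for two messages they ask for a sunspot or a second round of renegotiation. Neither is needed.

\paragraph{Relationship to the literature}
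Communication-proofness is due to \citet{BS}. The model and the theorem are HK's, and theirs is the only earlier proof known to us. We keep several of their ideas: the voting strategies $\sigma_L$ and $\sigma_R$, the sorting of cutoffs by their side of $\half$, and the short arguments behind our Lemmas \ref{lem:binary} and \ref{lem:settled}. HK also consider identical messages in their Appendix B, where they deduce the revelation of ordinal preferences from mutual-preference consistency. We obtain this revelation first and use it to prove the theorem. Our contribution is the proof of Lemma \ref{lem:main}, which does the work of their Lemmas 2 and 4. No result of HK is assumed.

The coin toss is the jointly controlled lottery of Aumann, Maschler and Stearns \citep[see][]{AM}. Lemma \ref{lem:binary} reflects the familiar fact that, with two alternatives and no transfers, incentive constraints prevent interim probabilities from responding to the intensity of preferences \citep[see, e.g.,][]{AK}. Communication in the battle of the sexes with private information is also studied by \citet{BC} and \citet{GR}.

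\paragraph{Structure}
Sections \ref{sec:model}--\ref{sec:cp} recall the model and the definitions. Section \ref{sec:main} states the theorem, and Section \ref{sec:discussion} discusses its hypotheses. The complete proof is in Appendix \ref{app:proof}.

\section{Model}\label{sec:model}

\paragraph{Players, types and payoffs}
Two players have private types, drawn independently from a distribution $F$ with a positive density $f$ on $[0,1]$. Each chooses $L$ or $R$. Type $u$ receives $1-u$ if both choose $L$, receives $u$ if both choose $R$, and receives $0$ otherwise. She \emph{favors} $L$ if $u<\half$ and $R$ if $u>\half$.

\paragraph{Pre-play communication}
Before acting, the players simultaneously send costless public messages from a finite set $M$ with $|M|\ge2$. We write $\langle\Gamma(G,H),M\rangle$ for this game when the two types have atomless distributions $G$ and $H$. The original game has $G=H=F$.

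\paragraph{Strategies}
A strategy is a pair $\sigma=(\mu,\xi)$. Type $u$ sends $m$ with probability $\mu_u(m)$, which is measurable in $u$. Having sent $m$ and heard $m'$, she plays $L$ if and only if $u\le\xi(m,m')\in[0,1]$. We write $L$ for the cutoff $1$ and $R$ for the cutoff $0$.\footnote{Type $0$ plays $L$ even under the cutoff $0$. This is harmless: she has probability zero, and against $R$ both actions pay her $0$. We count her as matching her opponent when both cutoffs are $0$.}

A message is \emph{used} if $\bar\mu(m)=\int\mu_u(m)f(u)\,du>0$. Its sender then has the posterior distribution $F_m$, with density $\mu_u(m)f(u)/\bar\mu(m)$. Conditional on a used pair $(m,m')$, the two types are independent, with distributions $F_m$ and $F_{m'}$.

We adopt two conventions on null sets for the strategy under study.
\begin{itemize}
\item[(N1)] No type sends an unused message.
\item[(N2)] If almost all senders of $m$ play the same action $A$ after a used pair $(m,m')$, then $\xi(m,m')=A$.
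\end{itemize}
Every strategy can be put in this form by changing the on-path behavior of a null set of types. HK leave the treatment of null sets implicit. Section \ref{sec:discussion} shows that some convention is necessary.

\section{Equilibrium Strategies and Three Key Properties}\label{sec:properties}

A strategy profile is an \emph{equilibrium} if no type gains by changing her message, her responses to the opponent's messages, or both. A type has finitely many such pure plans, and the payoff from each is affine in her type. Equilibrium payoffs are therefore continuous in the type. We call $\sigma$ an \emph{equilibrium strategy} if $(\sigma,\sigma)$ is an equilibrium of the original game.

\paragraph{Three key properties}
Let $\beta(m)$ be the probability that an opponent who follows $\sigma$ plays $L$ against a player who sends $m$. The strategy $\sigma$
\begin{itemize}
\item is \emph{mutual-preference consistent} if $\xi(m,m')=\xi(m',m)=A$ whenever each of $m$ and $m'$ is sent by some type who favors $A$;
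\item is \emph{coordinated} if $\xi(m,m')=\xi(m',m)\in\{L,R\}$ for all used $m,m'$;
\item has \emph{binary communication} if types below $\half$ send only maximizers of $\beta$ over $M$, and types above $\half$ send only minimizers.
\end{itemize}

\paragraph{Examples of equilibria}
Fix two distinct messages $m_L,m_R$. Each of the following strategies, when followed by both players, is an equilibrium of $\langle\Gamma(G,H),M\rangle$ for all $G$ and $H$. In each, the messages determine the opponent's action and it is optimal to match it, so only the choice of message needs checking.

\emph{The votes.} Under $\sigma_R$, types $u\le\half$ send $m_L$ and the others send $m_R$. Both play $L$ if both messages are $m_L$, and both play $R$ otherwise. Whenever a player's message matters, the prescribed one selects her best outcome. The strategy $\sigma_L$ has the same messages, but both play $R$ if both messages are $m_R$, and $L$ otherwise.

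\emph{The coin.} Every type sends $m_L$ or $m_R$ with equal probability. Both play $L$ if the number of messages equal to $m_L$ is even, and $R$ otherwise. Whatever a player sends, the two coordinated outcomes are equally likely, so every type earns $\half$.

\section{Definition of Communication-Proofness}\label{sec:cp}

Consider a profile in $\langle\Gamma(G,H),M\rangle$ and a used pair $(m,m')$, with posteriors $G_m$ and $H_{m'}$. A type's \emph{continuation payoff} is her expected payoff when both players apply their cutoffs for this pair and the opponent's type is drawn from his posterior.

\begin{defn}
An equilibrium of $\langle\Gamma(G_m,H_{m'}),M\rangle$ \emph{trumps} the profile at $(m,m')$ if it gives every type in the support of each player's posterior at least her continuation payoff, and gives some such type more. A profile is \emph{untrumped} if nothing trumps it at any used pair.
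\end{defn}

\begin{defn}
An equilibrium strategy $\sigma$ is \emph{strongly communication-proof} if $(\sigma,\sigma)$ is untrumped. It is \emph{weakly communication-proof} if every profile that trumps $(\sigma,\sigma)$ at a used pair $(m,m')$ is itself trumped, as a profile in $\langle\Gamma(F_m,F_{m'}),M\rangle$.
\end{defn}

\section{Main Result}\label{sec:main}

For $|M|\ge4$, the following is Theorem 1 of HK.

\begin{thm}\label{thm:main}
Let $|M|\ge2$. For a strategy $\sigma$, the following are equivalent:
\begin{enumerate}
\item $\sigma$ has the three key properties;
\item $\sigma$ is a strongly communication-proof equilibrium strategy;
\item $\sigma$ is a weakly communication-proof equilibrium strategy.
\end{enumerate}
\end{thm}

\begin{proof}[Sketch of proof; the formal proof is in Appendix \ref{app:proof}]
Call play after a message pair \emph{settled} if the players coordinate on an action that one of them is known to favor. Coordination and mutual-preference consistency make play settled after every used pair. Settled play cannot be trumped, because one player already has her best outcome. For a coordinated strategy, binary communication is exactly the equilibrium condition. This gives $1\Rightarrow2$, and $2\Rightarrow3$ is immediate.

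For $3\Rightarrow1$, note that a weakly communication-proof strategy cannot be trumped by a profile whose own play is always settled. The votes are such profiles, and so is the coin when the players are known to disagree. The three observations in the introduction then force play to be settled after every used pair.
\end{proof}

\section{Conclusion and Discussion}\label{sec:discussion}

The characterization rests on two renegotiation devices, a vote and a coin, each of which takes one bit per player. We close with three comments on the hypotheses. The proof does not depend on them.

\paragraph{Two messages are necessary}
Let $|M|=1$ and let everyone play $L$. To leave the types below $\half$ no worse off, a new equilibrium must again have both players choose $L$ almost surely, and then nobody gains. This strategy is thus strongly communication-proof, but it is not mutual-preference consistent.

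\paragraph{Null sets}
Without any convention, a single type could falsify the theorem. For (N1), alter $\sigma_L$ so that type $\frac14$ alone sends a third message $m^*$. Treat $m^*$ as $m_L$, except that $(m^*,m^*)$ leads to $R$. No interim payoff or posterior changes, yet mutual-preference consistency fails. For (N2), alter $\sigma_L$ by using the cutoff $\half$ after $(m_R,m_R)$. No sender's behavior changes. But type $\half$ lies in the support of $F_{m_R}$ and now has continuation payoff $0$, so always playing $R$ trumps the strategy.

Alternatively, one can read all the definitions almost everywhere, requiring strict gains for a positive mass of types. Then (N1) and (N2) are without loss of generality, and the same proof applies.

\paragraph{Symmetry}
The proof of Lemma \ref{lem:main} uses the symmetry of $(\sigma,\sigma)$ only in Step 2. With $|M|\ge4$, the lemma also holds for asymmetric profiles. Replace the coin by HK's strategy $\sigma_C$, in which each player sends a vote and a random bit, and the parity of the bits selects $\sigma_L$ or $\sigma_R$. This is a settled equilibrium, since nobody can bias the parity and sincere voting is optimal under both rules.

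In the notation of Step 3, player 1 can then secure $(L,L)$ with probability at least $\half>q$ by voting $L$. She can secure $(R,R)$ with probability at least $1-F_{m'}(\half)\ge1-q$ by voting $R$. So she earns at least $\max\{(1-u)q,\,u(1-q)\}$, and strictly more if $u<q$. The same holds for player 2 with $L$ and $R$ exchanged, which gives the contradiction without Step 2.

\appendix

\section{Formal Proofs}\label{app:proof}

Suppose that the opponent of type $u$ plays $L$ with probability $b$. She can do no better than to match his action every time, which pays
\[
w_u(b)=(1-u)b+u(1-b).
\]
The function $w_u$ is strictly increasing if $u<\half$ and strictly decreasing if $u>\half$, and $w_u(\half)=\half$.

\subsection{Proof of $1\Rightarrow2\Rightarrow3$}

\begin{lem}\label{lem:binary}
A coordinated strategy is an equilibrium strategy if and only if it has binary communication.
\end{lem}

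\begin{proof}
Type $u$ earns at most $w_u(\beta(m))$ by sending $m$. She earns exactly this if $m$ is used and she then follows $\xi$. Under binary communication she sends only maximizers of this bound, and they are used by (N1). So she has no profitable deviation.

Conversely, let $\sigma$ be an equilibrium strategy, and let $b$ be the largest value of $\beta$ on used messages. A type $u<\half$ then sends only messages with $\beta=b$, and earns $w_u(b)$. She could send any $m\in M$ and play $L$, so $(1-u)\beta(m)\le w_u(b)$. Letting $u\to0$ gives $\beta(m)\le b$. The argument for types above $\half$ is symmetric.
\end{proof}

A profile is \emph{settled at} a used pair if both cutoffs equal the same $A\in\{L,R\}$ and at least one of the two posteriors gives probability one to types who favor $A$. It is \emph{settled} if this holds at every used pair. The votes are settled for all $G$ and $H$, because they choose an action for which someone voted. The coin is settled if one player almost surely favors $L$ and the other almost surely favors $R$.

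\begin{lem}\label{lem:settled}
A settled profile is untrumped.
\end{lem}

\begin{proof}
At a used pair, almost every type of one player receives her highest possible payoff, which only $(A,A)$ provides. An equilibrium that does not hurt these types must yield $(A,A)$ almost surely. It therefore leaves unchanged the payoff of almost every type of both players, and by continuity that of every type in the two supports.
\end{proof}

Let $\sigma$ have the three properties. It is an equilibrium strategy by Lemma \ref{lem:binary}. At a used pair, both cutoffs equal some action $A$. By mutual-preference consistency, the two messages cannot both be sent by types who favor the other action. So $(\sigma,\sigma)$ is settled, and Lemma \ref{lem:settled} gives statement 2. Statement 3 follows from statement 2 by definition.

\subsection{Proof of $3\Rightarrow1$}

\begin{lem}\label{lem:main}
If $\sigma$ is weakly communication-proof, then $(\sigma,\sigma)$ is settled.
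\end{lem}

\begin{proof}
By Lemma \ref{lem:settled},
\begin{equation}\label{eq:star}
\text{no settled profile trumps }(\sigma,\sigma).\tag{$*$}
\end{equation}
Fix a used pair $(m,m')$, and condition on it. Player 1 has type $u\sim F_m$ and plays $L$ with probability $p$. Player 2 has type $v\sim F_{m'}$ and plays $L$ with probability $q$. Player 1's gain from choosing $L$ rather than $R$ is $(1-u)q-u(1-q)=q-u$, and player 2's is $p-v$. As $\sigma$ is an equilibrium strategy, its play agrees almost surely with the following \emph{old outcome}: player 1 chooses $L$ if and only if $u\le q$, and player 2 does so if and only if $v\le p$. In particular,
\[
p=F_m(q),\qquad q=F_{m'}(p).
\]
Every type best replies in the old outcome, so it gives her at least her continuation payoff.

\medskip
\emph{Step 1: If $p,q\le\half$ or $p,q\ge\half$, play is settled at $(m,m')$.}
Suppose that $p,q\le\half$; in the other case use $\sigma_L$ and exchange $L$ and $R$. Compare the old outcome with that of $\sigma_R$ at an arbitrary pair of types.
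\begin{itemize}
\item An old $(L,L)$ is kept, since it requires $u,v\le\half$.
\item An old $(R,R)$ is changed only to $(L,L)$, and only if $u,v\le\half$.
\item An old miscoordination paid $0$, and is changed to coordination.
\end{itemize}
So a change hurts neither player, and it strictly benefits any type other than $0,\half,1$. If changes had positive probability, $\sigma_R$ would trump $(\sigma,\sigma)$, contrary to \eqref{eq:star}.

Hence play under $\sigma$ agrees almost surely with play under $\sigma_R$: the players match on an action that at least one of them favors. Their actions under $\sigma$ are independent, so the common action is almost surely a constant $A$, and both cutoffs equal $A$ by (N2). The event that both favor the other action is null. By independence again, one of the players almost surely favors $A$.

\medskip
\emph{Step 2: $F_m(\half)\in\{0,1\}$ for every used message $m$.}
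At the pair $(m,m)$ we have $p=q$, so play there is settled by Step 1. Both posteriors at this pair are $F_m$.

\medskip
\emph{Step 3: No other case occurs.}
Otherwise, after exchanging the players if necessary, $q<\half<p$. Then
\[
F_m(\half)\ge F_m(q)=p>0,\qquad F_{m'}(\half)\le F_{m'}(p)=q<1.
\]
By Step 2, $F_m$ is supported in $[0,\half]$ and $F_{m'}$ in $[\half,1]$. The coin is therefore settled. On these supports, the continuation payoffs are at most
\[
w_u(q)\le w_u(\half)=\half\qquad\text{and}\qquad w_v(p)\le w_v(\half)=\half,
\]
and both inequalities are strict except for type $\half$. The coin pays every type $\half$, so it trumps $(\sigma,\sigma)$, contrary to \eqref{eq:star}.
\end{proof}

Let $\sigma$ be weakly communication-proof. It is coordinated by Lemma \ref{lem:main}, and so it has binary communication by Lemma \ref{lem:binary}. By Step 2, each used message $m$ is either \emph{left}, meaning $F_m(\half)=1$, or \emph{right}, meaning $F_m(\half)=0$. Since play is settled, two left messages lead to $L$ and two right messages lead to $R$. This is mutual-preference consistency, except possibly for a null set of types who send a message of the wrong kind.

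There are no such types. The left messages have total probability $F(\half)\in(0,1)$, so both kinds exist, and $\beta(\ell)\ge F(\half)\ge\beta(r)$ for every left $\ell$ and right $r$. The first inequality is strict if $(\ell,r)$ leads to $L$, and the second is strict if it leads to $R$. Thus $\beta(\ell)>\beta(r)$. By binary communication, no type below $\half$ sends $r$ and no type above $\half$ sends $\ell$. This proves Theorem \ref{thm:main}. \qed

\end{document}
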